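\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Gon}{\mathbb{G}_{on}}
\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Zero-One Law for $k$-Connectivity in Random
Key Graphs with Unreliable Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random key graph with unreliable links, each of $n$ nodes holds $K_n$
random keys from a pool of size $P_n$, and two nodes that share a key are
joined with probability $p_n$. Zhao, Ya\u{g}an and Gligor proved zero-one
laws for this graph to be $k$-connected and to have minimum degree at least
$k$, with critical edge probability $(\ln n+(k-1)\ln\ln n)/n$ in both cases.
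We give a short, self-contained proof of their theorem. We show that $o(n)$
nodes already contain a connected set to which almost every other node is
adjacent, and that every edge outside these nodes reaches the set through at
least $k$ intermediate nodes. This replaces the enumeration of separators,
spanning trees and component sizes. The proof assumes only $K_n\ge2$, so it
also removes the conditions $P_n=\Omega(n)$, $K_n/P_n=o(1)$ and
$K_n^2/P_n=o(1)$ from the theorem.
\end{abstract}

\section{Introduction}

Random key graphs describe sensor networks secured by the scheme of
Eschenauer and Gligor \cite{EG}. Every sensor is loaded with a random set of
keys, and a pair of sensors needs a common key in order to communicate. If
links also fail independently, the network is the intersection $\Gon$ of a
random key graph with an Erd\H{o}s--R\'enyi graph.

A graph with more than $k$ nodes is \emph{$k$-connected} if it cannot be
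disconnected by removing fewer than $k$ of them. This forces every degree to
be at least $k$. Zhao, Ya\u{g}an and Gligor \cite{ZYG} showed that in $\Gon$
the two properties have the same threshold. Their proof is long, mainly
because it has to control the overlaps among the key rings of node sets of
every size.

Our contribution is a much shorter proof, in which the only overlap that has
to be estimated is that of two rings. It has three steps. First, we find a
connected set, called a \emph{hub}, to which a new node is very likely to be
adjacent even if one of its keys is prescribed. Second, since a node needs
only one key to be adjacent to a given node, most neighbors of any given
edge are adjacent to the hub. Third, we take $k+4$ disjoint hubs, so that
one of them is always untouched by a proposed separator and an edge on each
side of it. No result on random graphs is quoted in the proof.

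Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model}
defines the model. Section~\ref{sec:main} states the theorem and compares
the proofs. After the preliminaries of Section~\ref{sec:basic}, we prove the
zero-law in Section~\ref{sec:zero} and the one-law in
Sections~\ref{sec:one}--\ref{sec:relay}. Section~\ref{sec:conclusion}
concludes, and the appendices prove four elementary estimates.

\section{Related Work}\label{sec:related}

Erd\H{o}s and R\'enyi \cite{ER} locate the threshold for $k$-connectivity of
their random graph at edge density $(\ln n+(k-1)\ln\ln n)/n$. For random key
graphs with reliable links, connectivity is treated by Blackburn and Gerke
\cite{BG}, Ya\u{g}an and Makowski \cite{YM}, and Rybarczyk \cite{R1}, the
last under the sole condition $K_n\ge2$. Results on $k$-connectivity with
reliable links are given, in different parameter ranges, by Rybarczyk
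\cite{R2} and by Bloznelis and Rybarczyk \cite{BR}.

For unreliable links, Ya\u{g}an \cite{Y} proves a zero-one law for
connectivity at edge probability asymptotic to $c\ln n/n$ with $c\neq1$. The
theorem of \cite{ZYG} refines this scaling and covers every fixed $k$. Its
authors later compute the limiting probability inside the critical window
\cite{ZYG2}, quoting from \cite{ZYG} the passage from minimum degree to
$k$-connectivity. Eletreby and Ya\u{g}an \cite{EY} extend the same approach
to unequal ring sizes. We know of no proof covering the parameter range of
\cite{ZYG} by another method.

Several ideas below come from earlier work. The moment method for nodes of
small degree and the reduction in Section~\ref{sec:confine} are used as in
\cite{ZYG}. The hub is built by \emph{sprinkling}, in the form used by
Ajtai, Koml\'os and Szemer\'edi \cite{AKS}: one takes a union bound over the
cuts that respect the components of a first random graph, and crosses them
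with a second. The observation that minimum degree $k$ leaves an edge on
each side of a smaller separator is classical. For spherical geometric
graphs, Hu \cite{Hu} also exposes the nodes in two groups, and uses the
analog of the identity $\bE{\rho}=p_e^2$ in Lemma~\ref{lem:overlap}.

\section{System Model $\Gon$}\label{sec:model}

Let $\mathcal V$ be a set of $n$ nodes, let $1\le K_n\le P_n$ be integers,
and let $0<p_n\le1$. We usually write $K,P,p$ for these parameters. Each
node $v$ has a \emph{ring} $S_v$, a uniformly random $K$-subset of a pool of
$P$ keys. Each pair of nodes has a \emph{link}, which is on with probability
$p$. All rings and links are independent. Nodes $u$ and $v$ are adjacent in
$\Gon$, an event denoted by $E_{uv}$, if $S_u\cap S_v\neq\emptyset$ and
their link is on. Put
\[
 p_s=\bP{S_u\cap S_v\ne\emptyset},\qquad p_e=\bP{E_{uv}}=p\,p_s .
\]
By the symmetry of the pool,
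\begin{equation}\label{eq:regular}
 \bP{E_{uv}\mid S_u}=p_e .
\end{equation}
Hence each degree has distribution $\mathrm{Bin}(n-1,p_e)$.

For a node set $T$ and a node $w\notin T$, let
$E_{wT}=\bigcup_{v\in T}E_{wv}$. A bar denotes the complement of an event,
and $\delta$ is the minimum degree of $\Gon$. The integer $k\ge1$ is fixed,
limits are taken as $n\to\infty$, and $n$ is assumed to be large. An event
holds \emph{a.a.s.} if its probability tends to $1$.

\section{Main Result and Discussion}\label{sec:main}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
Suppose that $K_n\ge2$ for all large $n$, and define $\alpha_n$ by
\begin{equation}\label{eq:scaling}
 p_e=\frac{\ln n+(k-1)\ln\ln n+\alpha_n}{n}.
\end{equation}

(a) If $\alpha_n\to-\infty$, then
\begin{equation}\label{eq:zero}
 \lim_{n\to\infty}\bP{\delta\ge k}=0,
\end{equation}
and consequently $\Gon$ is a.a.s.\ not $k$-connected.

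(b) If $\alpha_n\to+\infty$, then
\begin{equation}\label{eq:one}
 \lim_{n\to\infty}\bP{\Gon\text{ is $k$-connected}}=1,
\end{equation}
and consequently $\delta\ge k$ a.a.s.
\end{thm}

Theorem~\ref{thm:main} contains \cite[Theorem~1]{ZYG}. There, part (a) also
assumes that $K_n^2/P_n=o(1)$ and that $np_e$ either tends to zero or is
bounded away from zero, and part (b) also assumes $P_n=\Omega(n)$ and
$K_n/P_n=o(1)$. We have not found the statement without these conditions in
the literature. The condition $K_n\ge2$ cannot be dropped: for $K=1$, $P=2$
and $p=1/2$ we have $p_e=1/4$, but the graph is disconnected unless all
nodes hold the same key.

\subsection{Comparison with the Earlier Proof}

For the one-law, \cite{ZYG} sums over all separators and all components that
they might cut off. This requires a lower bound on the number of keys held
by every node set, a spanning tree bound, and separate estimates in four
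ranges of component sizes. Several of the main estimates are imported from
\cite{Y}. Here a crude sprinkling argument, in which constant factors do not
matter, is followed by one union bound over pairs of nodes.

For the zero-law, \cite{ZYG} evaluates the joint degree distribution of two
nodes according to their adjacency, their number of common keys and their
number of common neighbors. Here the single inequality \eqref{eq:pair} takes
the place of that calculation.

\section{Basic Ideas for Proving Theorem \ref{thm:main}}\label{sec:basic}

\subsection{Two Standard Estimates}

Throughout, we write $\theta=K^2/P$, $d=np_e$, and
\[
 F(N,x)=\bP{\mathrm{Bin}(N,x)<k},\quad
 \varphi(t)=e^{-t}\sum_{j=0}^{k-1}\frac{t^j}{j!}.
\]

\begin{fact}\label{fact:ps}
$\frac12\min\{1,\theta\}\le1-e^{-\theta}\le p_s\le\min\{1,\theta\}$.
\end{fact}

\begin{fact}\label{fact:bin}
(a) If $N=n-O(1)$, then $F(N,x)\sim\varphi(nx)$ uniformly for
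$0\le x\le n^{-2/3}$.

(b) If $N\sim n$ and $nx\sim c\ln n$ for a constant $c>0$, then
$F(N,x)=n^{-c+o(1)}$.
\end{fact}

Both facts are verified in Appendix~\ref{app:facts}. Let $X$ be the number
of nodes of degree less than $k$. If $p_e=O(\ln n/n)$, then
Fact~\ref{fact:bin}(a) gives
\begin{equation}\label{eq:mean}
 \bE{X}=nF(n-1,p_e)\sim n\varphi(d).
\end{equation}

\subsection{The Overlap of Two Neighborhoods}

For distinct nodes $u,v,w$, define the random variable
\[
 \rho=\bP{E_{wu}\cap E_{wv}\mid S_u,S_v}.
\]
By \eqref{eq:regular} we have $0\le\rho\le p_e$. Both laws use the following
lemma, which is proved in Appendix~\ref{app:lemmas}.

\begin{lem}\label{lem:overlap}
We have $\bE{\rho}=p_e^2$. If $K\ge2$ and $p_e\to0$, then
$\bP{\rho>\frac34p_e}=O(p_e^2)$.
\end{lem}

\subsection{Confining $\alpha_n$}\label{sec:confine}

Lowering $p$ amounts to deleting edges at random, which cannot make a graph
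$k$-connected. In proving \eqref{eq:one} we may therefore lower $p$ so that
$\alpha_n$ becomes $\min\{\alpha_n,\ln\ln n\}$. Thus, for the one-law, we
may assume
\begin{equation}\label{eq:window}
 K\ge2,\qquad d\sim\ln n .
\end{equation}

\section{Establishing (\ref{eq:zero}) (The Zero-Law)}\label{sec:zero}

Let $\alpha_n\to-\infty$. Then $p_e=O(\ln n/n)$ and $e^d\le n^{1+o(1)}$. If
$d\le\frac12\ln n$, then $n\varphi(d)\ge\sqrt n$. Otherwise the term $j=k-1$
of $\varphi$ and \eqref{eq:scaling} give
$n\varphi(d)\ge 2^{1-k}e^{-\alpha_n}/(k-1)!$. Hence $\bE{X}\to\infty$ by
\eqref{eq:mean}.

Fix distinct nodes $u,v$, and let $N_u,N_v$ be their sets of neighbors among
the other $n-2$ nodes. Given $S_u$ and $S_v$, the pairs of indicators
$(\mathbf 1[E_{wu}],\mathbf 1[E_{wv}])$ are independent for different $w$.
Condition further on $N_u$, and suppose that $|N_u|<k$. At least $n-k-1$ of
the other nodes lie outside $N_u$, and these belong to $N_v$ independently,
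each with probability $(p_e-\rho)/(1-p_e)\ge p_e-\rho$. Therefore
\begin{align}
 &\bP{|N_u|<k,\ |N_v|<k\mid S_u,S_v}\nonumber\\
 &\qquad\le F(n-2,p_e)\,F(n-k-1,p_e-\rho)\nonumber\\
 &\qquad\le(1+o(1))\,\varphi(d)^2e^{n\rho},\label{eq:pair}
\end{align}
uniformly in $S_u,S_v$. The last step uses Fact~\ref{fact:bin}(a) and the
termwise bound $\varphi(d-n\rho)\le e^{n\rho}\varphi(d)$.

When $\rho\le\frac34p_e$ we use $e^{n\rho}\le1+n\rho e^{3d/4}$, and
otherwise $e^{n\rho}\le e^d$. Lemma~\ref{lem:overlap} then gives
\[
 \bE{e^{n\rho}}\le1+np_e^2e^{3d/4}+O(p_e^2)e^d\le1+n^{-1/4+o(1)}.
\]
If $u$ and $v$ both have degree less than $k$, then the event in
\eqref{eq:pair} occurs. Summing over ordered pairs, we obtain
$\bE{X(X-1)}\le(1+o(1))\bE{X}^2$. By Chebyshev's inequality,
\[
 \bP{\delta\ge k}=\bP{X=0}\le\frac{1}{\bE{X}}+o(1)\to0 .
\]
This proves \eqref{eq:zero}.\hfill$\blacksquare$

\section{Establishing (\ref{eq:one}) (The One-Law)}\label{sec:one}

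Let $\alpha_n\to+\infty$ and assume \eqref{eq:window}. By \eqref{eq:scaling}
and \eqref{eq:mean}, $\bE{X}\sim e^{-\alpha_n}/(k-1)!\to0$. Hence
$\delta\ge k$ a.a.s.

Set $\eta=1/40$. A node set $H$ is a \emph{hub} if it induces a connected
subgraph of $\Gon$ and, for a node $w\notin H$ and every key $x$,
\begin{equation}\label{eq:hub}
 \bP{\,\overline{E_{wH}}\;\middle|\;(S_v)_{v\in H},\ x\in S_w}\le\eta .
\end{equation}
Whether $H$ is a hub depends only on the rings and links inside $H$.

A \emph{block} is a nonrandom set $A$ of $m=\lceil n/\sqrt{\ln n}\,\rceil$
nodes. Note that $m=o(n)$ and $mp_e\to\infty$. Let $H\subseteq A$ and
$u,v\notin A$. A \emph{relay} from $uv$ to $H$ is a node outside
$A\cup\{u,v\}$ that has a neighbor in $\{u,v\}$ and a neighbor in $H$. The
one-law rests on the next two propositions.

\begin{proposition}\label{prop:hub}
Under \eqref{eq:window}, a given block a.a.s.\ contains a hub.
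\end{proposition}

\begin{proposition}\label{prop:relay}
Assume \eqref{eq:window}. Condition on the rings and links inside a block
$A$, and let $H\subseteq A$ be a hub. With probability $1-o(1)$, uniformly
in the conditioning, every edge with both ends outside $A$ has at least $k$
relays to $H$.
\end{proposition}

They are proved in Sections~\ref{sec:hub} and~\ref{sec:relay}. To deduce
\eqref{eq:one}, fix $k+4$ disjoint blocks. A.a.s.\ we have $\delta\ge k$,
and each of these blocks contains a hub for which the conclusion of
Proposition~\ref{prop:relay} holds. We show that any such graph is
$k$-connected.

Let $U$ be a set of at most $k-1$ nodes, and let $a,b\notin U$. Since
$\delta\ge k$, there are edges $aa'$ and $bb'$ with $a',b'\notin U$. The set
$U\cup\{a,a',b,b'\}$ has at most $k+3$ nodes, so it misses one of the
blocks. Let $H$ be the hub of that block. Each of $aa'$ and $bb'$ has at
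least $k$ relays to $H$, and hence a relay outside $U$. Since $H$ is
connected and disjoint from $U$, some path from $a$ to $b$ avoids $U$. This
proves \eqref{eq:one}.\hfill$\blacksquare$

\section{A Proof of Proposition \ref{prop:hub}}\label{sec:hub}

We use the following tail bound, proved in Appendix~\ref{app:lemmas}.

\begin{lem}\label{lem:cover}
Consider the model of Section~\ref{sec:model} with arbitrary parameters and
edge probability $q$. For a fixed node set $T$, let $f(T)$ be the
conditional probability, given the rings of $T$, that an additional node has
no neighbor in $T$. Then
\[
 \bP{f(T)>\eta}\le\exp\left(\frac1q-\frac{\eta|T|}{2}\right).
\]
\end{lem}

\subsection{Splitting the Rings}

Let $A$ be the block and let $L=\lfloor K/2\rfloor$. Since $K\ge2$, we have
$K/3\le L\le K-1$. Let $G_1$ and $G_2$ be independent copies of the model on
$A$, with the same pool as $\Gon$, ring size $L$ and link probability $p/2$.
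By Fact~\ref{fact:ps}, their edge probability satisfies
$q\ge\frac p4\min\{1,\theta/9\}\ge p_e/36$. Hence $1/q=o(m)$.

We can realize the subgraph $\Gon(A)$ induced on $A$ so that it contains
$G_1\cup G_2$. To form $S_v$, take the union of the two rings of $v$ and add
uniformly random new keys until there are $K$. The result is uniform by
symmetry. Switch a link on if it is on in either copy. This has probability
at most $p$, and an independent coin raises the probability to exactly $p$.

\subsection{Finding a Large Component}

The number of components of $G_1$ is at most
$\sum_{v\in A}(1+\deg_{G_1}v)^{-1}$. This sum has expectation
\[
 m\,\bE{\frac1{1+\mathrm{Bin}(m-1,q)}}=\frac{1-(1-q)^m}{q}\le\frac1q .
\]
By Markov's inequality, $G_1$ a.a.s.\ has at most $\sqrt{m/q}=o(m)$
components. Condition on such a $G_1$. Let $\mathcal T$ be the family of all
unions of its components that have at least $m/3$ nodes, so that
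$|\mathcal T|\le2^{o(m)}$.

Let $f$ be the function of Lemma~\ref{lem:cover} for $G_2$. We claim that
a.a.s.\ every $T\in\mathcal T$ has these two properties:
\begin{itemize}
\item[(i)] $f(T)\le\eta$;
\item[(ii)] if $|T|\le2m/3$, then an edge of $G_2$ leaves $T$.
\end{itemize}
Indeed, given the $G_2$-rings of $T$, the nodes of $A\setminus T$
independently have no $G_2$-neighbor in $T$, each with probability $f(T)$.
So the probability that (i) holds and (ii) fails is at most $\eta^{m/3}$. By
Lemma~\ref{lem:cover}, the claim fails with probability at most
\[
 2^{o(m)}\left(e^{1/q-\eta m/6}+\eta^{m/3}\right)=o(1).
\]

Assume that the claim holds. Every component of $\Gon(A)$ is a union of
components of $G_1$. If all components of $\Gon(A)$ had fewer than $m/3$
nodes, some union of them would have between $m/3$ and $2m/3$ nodes,
contradicting (ii). So $\Gon(A)$ has a component $H\in\mathcal T$, and
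$f(H)\le\eta$ by (i).

\subsection{Verifying (\ref{eq:hub})}

Fix everything constructed so far, and fix a key $x$. Take a uniformly
random $L$-set of keys $R$, and add uniformly random new keys to
$R\cup\{x\}$ until there are $K$. This is possible because $L+1\le K$. By
symmetry, the resulting set $S\supseteq R$ has the law of $S_w$ given
$x\in S_w$.

Let $Y$ count the nodes of $H$ whose full ring meets $S$, and let $Y'$ count
those whose $G_2$-ring meets $R$. Then $Y\ge Y'$, so the left side of
\eqref{eq:hub} equals (with $0^0=1$)
\[
 \bE{(1-p)^{Y}}\le\bE{(1-p/2)^{Y'}}=f(H)\le\eta .
\]
Thus $H$ is a hub.\hfill$\blacksquare$

\section{A Proof of Proposition \ref{prop:relay}}\label{sec:relay}

The conditioning does not affect the rings outside $A$ or the links with an
end outside $A$. Fix distinct $u,v\notin A$, condition also on $S_u$ and
$S_v$, and let $w\notin A\cup\{u,v\}$.

For every key $x$, \eqref{eq:hub} gives
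$\mathbb{P}[x\in S_w,\ \overline{E_{wH}}\,]\le\eta K/P$. Summing over
$x\in S_u$, we get
$\mathbb{P}[S_w\cap S_u\ne\emptyset,\ \overline{E_{wH}}\,]\le\eta\theta$.
Summing over the whole pool and dividing by $K$, we get
$\mathbb{P}[\,\overline{E_{wH}}\,]\le\eta$. The link between $w$ and $u$ is
independent of these events, so by Fact~\ref{fact:ps},
\[
 \bP{E_{wu}\cap\overline{E_{wH}}\,}\le p\,\eta\min\{1,\theta\}\le2\eta p_e .
\]
The same holds for $v$. Since $\bP{E_{wu}\cup E_{wv}}=2p_e-\rho$, the node
$w$ is a relay with probability at least
\[
 2p_e-\rho-4\eta p_e=1.9\,p_e-\rho .
\]
This is at least $1.15\,p_e$ if $\rho\le\frac34p_e$, and at least $0.9\,p_e$
in any case.

Under our conditioning, the $N=n-m-2\sim n$ candidates $w$ are relays
independently of one another and of the link between $u$ and $v$. Now
average over $S_u$ and $S_v$. By Lemma~\ref{lem:overlap} and
Fact~\ref{fact:bin}(b), the probability that $uv$ is an edge with fewer than
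$k$ relays is at most
\begin{align*}
 &p_e\,F(N,1.15\,p_e)+O(p_e^2)\,F(N,0.9\,p_e)\\
 &\qquad\le n^{-2.15+o(1)}+n^{-2.9+o(1)}=o(n^{-2}).
\end{align*}
A union bound over the pairs $u,v$ completes the proof.\hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}

We have proved the zero-one laws of \cite{ZYG} for every pool size and every
ring size $K_n\ge2$. The argument shows the role of the second key: a node
that uses one key to reach a given neighbor still has a random key with
which to reach the hub. The passage from minimum degree to $k$-connectivity
used only \eqref{eq:window}. Hence, whenever $K_n\ge2$ and $np_e\sim\ln n$,
and in particular inside the critical window, the probability that $\Gon$
has minimum degree at least $k$ without being $k$-connected tends to zero.

\appendices

\section{Proofs of Facts}\label{app:facts}

\subsection{Proof of Fact \ref{fact:ps}}

A ring contains a given key with probability $K/P$, so $p_s\le\theta$ by a
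union bound. Now draw the keys of $S_v$ one at a time. As long as none has
fallen in $S_u$, the next does so with probability at least $K/P$. Hence
$1-p_s\le(1-K/P)^K\le e^{-\theta}$. The first inequality of the fact follows
from the convexity bound
\begin{equation}\label{eq:convex}
 e^{-t}\le1-t/2,\qquad0\le t\le1,
\end{equation}
applied to $t=\min\{1,\theta\}$.\hfill$\blacksquare$

\subsection{Proof of Fact \ref{fact:bin}}

Let $N\sim n$, $0\le x\le n^{-2/3}$ and $0\le j<k$. Then
$\binom Nj\sim n^j/j!$ and $(1-x)^{N-j}=e^{-Nx+O(x+Nx^2)}\sim e^{-Nx}$.
Therefore $F(N,x)\sim e^{-Nx}\sum_{j<k}(nx)^j/j!$ uniformly in $x$, and both
parts follow.\hfill$\blacksquare$

\section{Proofs of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:overlap}}

Given $S_w$, the events $E_{wu}$ and $E_{wv}$ are independent and have
probability $p_e$ each. Hence $\bE{\rho}=p_e^2$.

We always have $\rho\le p\,p_e$, because $E_{wv}$ requires its own link to
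be on. For the second claim we may thus restrict attention to those $n$ with
$p>3/4$. Then $p_s\le\frac43p_e\to0$, and Fact~\ref{fact:ps} gives
$\theta\sim p_s=O(p_e)$. A ring contains two given distinct keys with
probability at most $(K/P)^2$, so
\[
 \bP{|S_u\cap S_v|\ge2}\le K^2(K/P)^2=\theta^2=O(p_e^2).
\]
Suppose instead that $|S_u\cap S_v|\le1$. A ring that meets both $S_u$ and
$S_v$ contains either their common key or one of at most $K^2$ pairs of
distinct keys. Since $K/P\le\theta/2$,
\[
 \rho\le p\left(\frac KP+\theta^2\right)
 \le\left(\frac12+o(1)\right)p_e\le\frac34p_e .
\]
This proves the lemma.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:cover}}

Write $T=\{v_1,\dots,v_r\}$ and $f_i=f(\{v_1,\dots,v_i\})$, with $f_0=1$.
Let $\mathcal F_i$ be generated by the rings of $v_1,\dots,v_i$. The
decrement $\Delta_i=f_{i-1}-f_i$ is the probability, given $\mathcal F_i$,
that the additional node is adjacent to $v_i$ and to none of
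$v_1,\dots,v_{i-1}$. By \eqref{eq:regular}, applied to the ring of $v_i$ and
to the ring of the additional node respectively,
\[
 0\le\Delta_i\le q,\qquad\bE{\Delta_i\mid\mathcal F_{i-1}}=qf_{i-1}.
\]
Let $M_i=e^{f_i/q}\,\mathbf 1[f_i>\eta]$. Then
$M_i\le M_{i-1}e^{-\Delta_i/q}$, so \eqref{eq:convex} gives
\[
 \bE{M_i\mid\mathcal F_{i-1}}\le M_{i-1}\left(1-\frac{f_{i-1}}2\right)
 \le M_{i-1}e^{-\eta/2},
\]
where the last step uses that $M_{i-1}=0$ unless $f_{i-1}>\eta$. Hence
$\bP{f_r>\eta}\le\bE{M_r}\le e^{1/q-\eta r/2}$.\hfill$\blacksquare$

\end{document}
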